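\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{titlepage}
\begin{center}
\hfill Claude. Autonomous unpublished manuscript\\
\vskip .75in
{\Large \bf
Effects of non-degenerate right-handed neutrinos on $\epsilon_K$
in supersymmetric SU(5) model: maximal size and decoupling from
lepton flavor violation}
\end{center}
\vskip .75in

\begin{abstract}
We study the mixing of the right-handed down-type squarks induced by the
neutrino Yukawa couplings in supersymmetric SU(5), for a general Majorana
mass matrix below the GUT scale. The one-loop renormalization group
equations are treated to all orders in the logarithms, with a universal
scalar mass, vanishing $A$-parameter and light gauginos at the Planck
scale. We prove that the 1-2 mixing parameter never exceeds $3/11$, and we
construct perturbative see-saw models, consistent with the neutrino data,
in which it exceeds $0.14$. For a gluino about three times lighter than the
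squarks, we estimate that the contribution to $\epsilon_K$ can equal the
measured value for 25~TeV squarks, and cannot above about 50~TeV. We also
prove that this mixing does not imply lepton flavor violation. For generic
light neutrino masses and mixings, one real condition on the Majorana
masses makes the left-handed slepton mass matrix diagonal while the squark
mixing survives. In an explicit example the surviving mixing exceeds
$10^{-2}$, and gives a quarter of $\epsilon_K$ for 10~TeV squarks.
\end{abstract}
\end{titlepage}

\renewcommand{\thefootnote}{\#\arabic{footnote}}

The small neutrino masses seen in oscillation experiments point, through
the see-saw mechanism \cite{Seesaw}, to right-handed neutrinos far above
the electroweak scale. If supersymmetry (SUSY) breaking is transmitted at a
still higher scale, their Yukawa couplings leave a trace in the scalar
masses through the renormalization group (RG) \cite{HKR,BM}. In the SU(5)
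grand unified theory (GUT), this happens both to the left-handed sleptons
$\tilde{l}_L$ and to the right-handed down-type squarks $\tilde{d}_R$.

Moroi \cite{Moroi} showed that the resulting $\tilde{d}_R$ mixing, with the
phases peculiar to SU(5), can give a contribution to $\epsilon_K$ as large
as the measured value. (See also Refs.~\cite{BHS,Baek,Akama}.) That
analysis assumed a universal Majorana mass. It found a 1-2 mixing of
$10^{-4}$--$10^{-3}$, relevant for squarks near 1~TeV and accompanied by
$\mu\rightarrow e\gamma$.

The link to lepton flavor violation became a central theme of later work
\cite{HisShi,Ciuchini,KPY,BNP}. Ref.~\cite{Ciuchini} argued that, barring
accidental cancellations, each off-diagonal element of the $\tilde{d}_R$
mass matrix is bounded by its slepton counterpart. In the scan of
Ref.~\cite{BNP}, a sizable effect on $\epsilon_K$ generally came with a
lower bound on $Br(\mu\rightarrow e\gamma)$, and with a large electron
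electric dipole moment (EDM). Ref.~\cite{EKK} extended the study to
multi-TeV squarks, again with a universal Majorana mass, and found the
electron EDM to be the strongest constraint. The general see-saw parameters
\cite{CI} were explored numerically in Ref.~\cite{HirMor}, for leptonic
observables. Textures which reduce $\mu\rightarrow e\gamma$ while keeping
$\tau$ flavor violation are known \cite{EHRS,Goto}. The link is also
loosened if additional operators misalign quarks and leptons
\cite{Baek,KPY}.

In this paper, we leave the Majorana mass matrix free and ask two
questions. How large can the $\tilde{d}_R$ mixing be? How much lepton
flavor violation must come with it? We answer the first with an upper bound
valid for every neutrino Yukawa matrix, together with perturbative models
which reach half of it. The answer to the second is that the neutrino
sector need not induce any, even with universal soft masses and aligned
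quarks and leptons. To our knowledge, neither result has been obtained
before. Both are derived from the full one-loop RG equations; their
translation into values of $\epsilon_K$ is an estimate.

Let us first fix the model. With $\Psi_i$, $\Phi_i$ and $N_k$ in the
${\bf 10}$, ${\bf\bar{5}}$ and ${\bf 1}$ representations,
\begin{equation}
W=\frac{1}{8}\Psi_i[Y_U]_{ij}\Psi_jH+\Psi_i[Y_D]_{ij}\Phi_j\bar{H}
+N_k[Y_N\hat{\Theta}_L]_{kj}\Phi_jH+\frac{1}{2}M_kN_kN_k .
\end{equation}
We take $Y_D$ diagonal and $Y_N$ general. The phases in
$\hat{\Theta}_L={\rm diag}(e^{i\phi^{(L)}_j})$ can be removed from the
lepton couplings but not from the colored Higgs couplings, and they are
free parameters \cite{Moroi}. Up to RG factors, which are included below,
the light neutrino mass matrix is
\begin{equation}
[m_\nu]_{ij}=v_u^2\sum_k\frac{[Y_N]_{ki}[Y_N]_{kj}}{M_k},\qquad
v_u=174~{\rm GeV}\times\sin\beta .
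\end{equation}

The scalars have a common mass $m_0$ at $M_*=2.4\times10^{18}$~GeV, and we
assume $M_k\le M_{\rm GUT}=2\times10^{16}$~GeV. We set the universal
$A$-parameter $a_0$ to zero, as in the numerical study of
Ref.~\cite{Moroi}, and take the gauginos light enough to be dropped from
the running of the scalar masses. We use one-loop RG equations with
tree-level matching, keeping the gauge couplings, $Y_N$ and the top Yukawa
coupling $y_t$.\footnote{Thus $\tan\beta$ is not large. As in
Ref.~\cite{Moroi}, we neglect the couplings of the SU(5) breaking field,
and any quark-lepton rotation caused by the physics which corrects
$Y_D=Y_E$. We also drop the hypercharge trace term. It is generation
independent, cancels in the sums $X$ defined below, and shifts the squark
masses at the percent level.} We write
\begin{equation}
m^2_{\tilde{l}_L}=m_0^2(1-\delta^l),\qquad
m^2_{\tilde{d}_R}=m_0^2\,\hat{\Theta}_L^\dagger(1-\delta^d)\hat{\Theta}_L,
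\qquad
\Delta^{(R)}_{ij}\equiv\frac{[m^2_{\tilde{d}_R}]_{ij}}{m_{\tilde{q}}^2},
\end{equation}
where $m_{\tilde{q}}^2$ is the average of the 1-1 and 2-2 elements of
$m^2_{\tilde{d}_R}$. The phase of $\Delta^{(R)}_{12}$ is arbitrary because
of $\hat{\Theta}_L$. In place of the scale $\mu$ we use
$t=\log(M_*/\mu)/8\pi^2$. The GUT scale is at $t_G=0.06063$, and $N_k$
decouples at $t_k\ge t_G$.

It is instructive to begin with the leading-logarithmic approximation,
\begin{equation}
\delta^l_{ij}\simeq3\sum_kt_k[Y_N^*]_{ki}[Y_N]_{kj},\qquad
\delta^d_{ij}\simeq3t_G\sum_k[Y_N^*]_{ki}[Y_N]_{kj}.
\end{equation}
Let $\rho_+$ and $\rho_-$ be the largest and smallest values of
$\rho_k=t_G/t_k$, and $\bar{\rho}$ their mean. With
$z_{ki}=\sqrt{3t_k}[Y_N]_{ki}$, we have
$\delta^d_{12}-\bar{\rho}\,\delta^l_{12}
=\sum_k(\rho_k-\bar{\rho})z_{k1}^*z_{k2}$. The Cauchy-Schwarz inequality
then gives a form of Wielandt's inequality \cite{HJ},
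\begin{equation}
|\delta^d_{12}-\bar{\rho}\,\delta^l_{12}|\le
\frac{\rho_+-\rho_-}{2}\sqrt{\delta^l_{11}\delta^l_{22}} .
\label{disc}
\end{equation}
For a universal Majorana mass the right-hand side vanishes, and we recover
the usual proportionality. Otherwise it involves only the flavor-diagonal
slepton shifts, which rare decays do not bound. Equality holds, with
$\delta^l_{12}=0$, if just two neutrinos couple, along
$(1,\pm1,0)/\sqrt{2}$ and with equal values of $t_ky_k^2$. It remains to be
seen whether such a cancellation is compatible with the neutrino data, and
whether it survives for the large couplings of interest.

We therefore turn to the full equations \cite{HisNom}. Above $M_{\rm GUT}$,
the Majorana masses do not enter the running of $Y_N$ or of the scalar
masses. We may then rotate the $N_k$ so that
\begin{equation}
[Y_N]_{kj}=y_k[u_k]_j,\qquad u_k^\dagger u_{k'}=\delta_{kk'} .
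\label{svd}
\end{equation}
For each $k$, these couplings respect a U(1) under which $N_k$ and the
component of $\Phi$ along $u_k$ have opposite charges. Hence the $u_k$ do
not run, and the scalar masses stay diagonal in this basis. Below
$M_{\rm GUT}$, we use Eq.~(\ref{svd}) only when the same $N_k$ are mass
eigenstates.

Let $\lambda_k=y_k^2$ and $\lambda_t=y_t^2$. Let $X_k$ and $X_t$ be the
sums of the three soft masses squared at the corresponding vertices, in
units of $m_0^2$. With a dot denoting $d/dt$,
\begin{gather}
\dot{\lambda}_k=-\lambda_k(n\lambda_k+P),\qquad
P\equiv\sum_j\lambda_j+3\lambda_t-G,
\label{rgy}\\
\dot{l}_k=\lambda_kX_k,\qquad\dot{l}_t=\lambda_tX_t,\qquad
l_k(0)=l_t(0)=0,
\label{rgl}
\end{gather}
where the sum is over the neutrinos which have not decoupled. Above
$M_{\rm GUT}$, $n=6$ and $G=\frac{48}{5}g_5^2$. Below it, $n=3$ and
$G=3g_2^2+\frac{3}{5}g_1^2$. Above $M_{\rm GUT}$, the soft masses squared
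of $\Phi_k$, $N_k$, $\Psi_3$ and $H$ are $1-l_k$, $1-5l_k$, $1-3l_t$ and
$1-h$, with $h=\sum_jl_j+3l_t$. In that range,
\begin{equation}
X_k=3-6l_k-h,\qquad X_t=3-6l_t-h,\qquad
\dot{\lambda}_t=\lambda_t\Big(2G-9\lambda_t-\sum_j\lambda_j\Big).
\label{Xgut}
\end{equation}
The squarks stop feeling $N_k$ at $t_G$, and the sleptons at $t_k$:
\begin{equation}
\delta^d=\sum_kd_k\,u_k^*u_k^T,\qquad
\delta^l=\sum_kl_k(t_k)\,u_k^*u_k^T,\qquad d_k\equiv l_k(t_G).
\label{deltas}
\end{equation}

These equations have a useful property, related to the integrated forms of
Refs.~\cite{IL,AM}. By Eqs.~(\ref{rgy})--(\ref{Xgut}), the ratio
$\Lambda=l_k/\lambda_k$ obeys
\begin{equation}
\dot{\Lambda}=3-h+P\Lambda,\qquad\Lambda(0)=0\qquad(t\le t_G),
\label{Lambda}
\end{equation}
which does not depend on $k$. Therefore $d_k=\Lambda(t_G)\lambda_k(t_G)$.
In other words, $\delta^d$ is exactly proportional to $Y_N^\dagger Y_N$ at
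the GUT scale. When numbers are needed, we use only
\begin{equation}
0.4\le g_5^2\le0.5~~(\mu\ge M_{\rm GUT}),\qquad
\lambda_t\le0.3\le G/3~~(10^{15}~{\rm GeV}\le\mu\le M_{\rm GUT}),
\label{inputs}
\end{equation}
as is appropriate for squarks of 10--50~TeV and $\tan\beta\gtrsim4$. In
particular, $3.84\le G\le4.8$ above $M_{\rm GUT}$.

Our first result is the following. {\it For any $Y_N$ and $y_t$ which
remain finite up to $M_*$, the eigenvalues of $m^2_{\tilde{d}_R}$ lie
between $\frac{4}{7}m_0^2$ and $m_0^2$, and}
\begin{equation}
|\Delta^{(R)}_{12}|\le\frac{3}{11}.
\label{ceiling}
\end{equation}
To prove it, consider the box $0\le l_k\le\frac{3}{7}$,
$0\le l_t\le\frac{1}{3}$, which contains the initial point. On its faces,
Eq.~(\ref{Xgut}) gives
\begin{equation}
\begin{array}{llcll}
l_k=0: & X_k\ge3-\frac{6}{7}-1>0, &~~&
l_k=\frac{3}{7}: & X_k\le3-7l_k=0,\\[1mm]
l_t=0: & X_t\ge3-\frac{9}{7}>0, &&
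l_t=\frac{1}{3}: & X_t\le3-9l_t=0 .
\end{array}
\end{equation}
The flow never points outward, so the solution stays in the box for
$t\le t_G$. This proves the statement on the eigenvalues. The eigenvalues
$m_\pm^2$ of the upper $2\times2$ block lie in the same interval, so
$|\Delta^{(R)}_{12}|\le(m_+^2-m_-^2)/(m_+^2+m_-^2)\le3/11$. For a single
coupling, $3/7$ is the familiar type of infrared fixed point \cite{IL}. The
argument shows that no combination of couplings can exceed it.

The bound is not far from what perturbative models achieve. Let only one
coupling $\lambda$ be sizable, with $u=(1,1,0)/\sqrt{2}$. Then
$|\Delta^{(R)}_{12}|=d/(2-d)$. Since $3\lambda_t\le G$, we have
$\dot{\lambda}\ge-7\lambda^2$, and so
$7\int_0^{t_G}\lambda\,dt\ge\log[1+7\lambda(0)t_G]$. Integrating
$\dot{l}=\lambda(3-3l_t-7l)$, we obtain
\begin{equation}
d\ge\frac{3-3\max l_t}{7}\,\frac{7\lambda(0)t_G}{1+7\lambda(0)t_G}.
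\end{equation}
This tends to $3/7$ for large $\lambda(0)$ and small $y_t$, so the constant
in Eq.~(\ref{ceiling}) cannot be lowered for general couplings. Now take
$y(M_*)=2$, for which the loop parameter $7y^2/16\pi^2$ is $0.18$. Then
$\lambda\le4$ throughout, and Eq.~(\ref{Xgut}) shows that $\lambda_t$
decreases from $M_{\rm GUT}$ toward $M_*$. With $X_t\le3$, we get
$3l_t\le2.7t_G<0.164$. Hence
\begin{equation}
d>0.25,\qquad|\Delta^{(R)}_{12}|>0.14 .
\label{large}
\end{equation}
With a universal Majorana mass and a normal hierarchy, the measured angles
would give at most $|\delta^d_{12}|\simeq0.17d$, in place of $0.5d$.

This choice of $u$ is compatible with the neutrino data. For invertible
$m_\nu$, write
\begin{equation}
m_\nu=s\,uu^T+m',\qquad s^{-1}=u^Tm_\nu^{-1}u .
\end{equation}
The matrix $m'$ annihilates $m_\nu^{-1}u$, so it has rank two. It can be
generated by the other two $N_k$, which we take light, with negligible
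Yukawa couplings. The heavy one has mass $\lambda v_u^2/|s|$. Integrating
$d(1/\lambda)/dt\ge7-4.8/\lambda$ gives $\lambda(t_G)<1.81$, so this mass
is below $M_{\rm GUT}$ if $|s|\gtrsim3$~meV. Since $|s|$ is at least the
lightest neutrino mass, the condition holds whenever that mass exceeds
about 3~meV. It also holds for the spectrum (\ref{bench}) below, where
$|s|=18$~meV.

Next we show that the slepton mixing can be removed. Let $m_\nu$ be
invertible with $[m_\nu]_{\tau\tau}\neq0$, and let $T$ be the $e$-$\mu$
block of $m_\nu^{-1}$. By block inversion, $T^{-1}$ has elements
$[m_\nu]_{ab}-[m_\nu]_{a\tau}[m_\nu]_{\tau b}/[m_\nu]_{\tau\tau}$, with
$a,b=e,\mu$. Its Takagi factorization \cite{HJ} therefore gives
\begin{equation}
m_\nu=s_1u_1u_1^T+s_2u_2u_2^T+\frac{ww^T}{[m_\nu]_{\tau\tau}},\qquad
w_i=[m_\nu]_{i\tau}.
\label{split}
\end{equation}
Here $u_1$ and $u_2$ are orthonormal vectors with no $\tau$ component, and
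$1/s_1$ and $1/s_2$ are the singular values of $T$. We define $r=s_2/s_1$
and $\sin2\theta=2|[u_1]_e[u_1]_\mu|$. For generic $m_\nu$, in either mass
ordering, $r>1$ and $\sin2\theta\neq0$.

We assign the three terms of Eq.~(\ref{split}) to $N_1$, $N_2$ and $N_3$.
Since $y_3^2\propto M_3$, the RG effect of $N_3$ can be made arbitrarily
small, and we drop it. The two heavy neutrinos have the form (\ref{svd}) in
their mass basis. Then Eq.~(\ref{deltas}) gives vanishing 1-3 and 2-3
elements, and
\begin{equation}
|\delta^l_{12}|=\frac{1}{2}|l_1(t_1)-l_2(t_2)|\sin2\theta,\qquad
|\delta^d_{12}|=\frac{1}{2}|D|\sin2\theta,\qquad D\equiv d_1-d_2 .
\label{twogen}
\end{equation}
All the slepton mixing is now controlled by one real number.

Fix $M_1$ and the low energy data, and vary $M_2<M_1$. The couplings are
found by running upward, and are continuous in $M_2$. Let $\kappa_k$ be the
coefficient of the dimension-five operator along $u_k$. Below $M_2$ the two
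coefficients run by a common factor, so $\kappa_2=r\kappa_1$. The matching
conditions are $\lambda_k(t_k)=\kappa_k(t_k)M_k$. Between the two
thresholds, $\dot{\kappa}_1=-P\kappa_1$ \cite{Antusch}, and
Eq.~(\ref{rgy}) gives $d\log(\lambda_2/\kappa_1)/dt=-3\lambda_2$. Therefore
\begin{equation}
\xi\equiv\frac{\lambda_2(t_1)}{\lambda_1(t_1)}
=r\,\frac{M_2}{M_1}\exp\Big(3\int_{t_1}^{t_2}\lambda_2\,dt\Big).
\label{xi}
\end{equation}
As $M_2$ is raised from small values, $\xi$ starts near zero and first
reaches unity at some $\bar{M}<M_1/r$.

Our second result can now be stated. {\it Suppose that, for
$M_2\le\bar{M}$, the couplings remain finite up to $M_*$ and}
\begin{equation}
d_1>0,\qquad l_1(t_1)>0,\qquad l_2(t_2)>l_2(t_1).
\label{hyp}
\end{equation}
{\it Then there is a value $M_2<\bar{M}$ at which $m^2_{\tilde{l}_L}$ is
diagonal and $D>0$.} Condition (\ref{hyp}) holds if the $X_k$ stay
positive. In particular, it holds for any generic $m_\nu$ if $M_1$ is low
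enough, because then $X_k\simeq3-3l_t$, and $l_t\le\frac{1}{2}$ as we will
see below.

For the proof, we compare the two ends of the interval. For small $M_2$,
$l_2(t_2)$ is proportional to $M_2$ up to logarithms, so
$l_2(t_2)<l_1(t_1)$. At $M_2=\bar{M}$, the two couplings are equal at
$t_1$. They obey the same equation, so they are equal for all $t\le t_1$,
and so are $l_1$ and $l_2$. Hence $l_2(t_2)>l_2(t_1)=l_1(t_1)$. By
continuity, $l_2(t_2)=l_1(t_1)$ at some intermediate $M_2$, and there
$\delta^l_{12}=0$. At this point $\xi<1$. Solutions of Eq.~(\ref{rgy})
cannot cross, so $\lambda_2(t_G)<\lambda_1(t_G)$. Since $d_1>0$ implies
$\Lambda(t_G)>0$, we conclude that
\begin{equation}
D=\Lambda(t_G)\,[\lambda_1(t_G)-\lambda_2(t_G)]>0 .
\label{D}
\end{equation}
The mechanism is simple. The neutrino $N_2$ has the smaller coupling, and
it catches up with $N_1$ by running longer. It does so below $M_{\rm GUT}$,
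where only the sleptons feel it.

The conclusion does not rest on a delicate feature of the approximation.
The diagonal form (\ref{deltas}) is protected to all orders by the two
$Z_2$ symmetries which flip $N_k$ together with the component of $\Phi$
along $u_k$ ($k=1,2$). They are broken only by $y_3$ and by the first two
generations in $Y_D$ and $Y_E$. Because the solution is located by a change
of sign, small higher-order or threshold corrections only move
it.\footnote{For general $a_0$ and gaugino mass, the two generations still
obey identical equations. The slepton mass matrix can then be made diagonal
in the same way, and for $M_1=M_{\rm GUT}$ we have
$D=l_2(t_2)-l_2(t_1)>0$ under condition (\ref{hyp}). The trilinear
couplings, however, then carry lepton flavor violation of their own.} The
value of $M_2$ itself is not fixed by a symmetry. At leading-logarithmic
order, a 2\% displacement in the example below gives a slepton mixing of
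about one tenth of the squark mixing.

Let us now see how large $D$ can be. We take a spectrum consistent with the
global fit \cite{NuFit}, with signs denoting CP parities:
\begin{equation}
\begin{gathered}
(m_1,m_2,m_3)=(1,\,-8.7,\,50)~{\rm meV},\qquad\delta_{\rm CP}=\pi,\\
(\sin^2\theta_{12},\sin^2\theta_{13},\sin^2\theta_{23})=(0.307,\,0.022,\,0.5).
\end{gathered}
\label{bench}
\end{equation}
The first two rows of the mixing matrix $U$ are $(0.823,0.548,-0.148)$ and
$(-0.305,0.647,0.699)$. Then $T_{ab}=\sum_kU_{ak}U_{bk}/m_k$ is
\begin{equation}
T=\begin{pmatrix}0.644&-0.294\\-0.294&0.054\end{pmatrix}{\rm meV}^{-1},
\end{equation}
which gives $s_1=1.3$~meV, $s_2=15$~meV and $\sin2\theta=0.71$. For
$M_1=M_{\rm GUT}$, we have
$\lambda_1(t_G)\simeq s_1M_{\rm GUT}/v_u^2\simeq0.87$. This number changes
by about 3\% as $M_2$ is varied. The common running of $m_\nu$ can be
compensated by a small change of $m_1$; a 10\% change keeps $r>10$ and
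$\sin2\theta\simeq0.7$. We will prove, using Eq.~(\ref{inputs}), that {\it
if}
\begin{equation}
M_1=M_{\rm GUT},\qquad r\ge10,\qquad
0.8\le\lambda_1(t_G)\le0.9~~{\it for}~~M_2\le\bar{M},
\end{equation}
{\it then the solution exists and has $D>0.03$.}

We first run upward from $t_G$, where $\lambda_2\le\lambda_1\le0.9$. As
long as $P\le0$, we have $d(1/\lambda_k)/dt\le6$. Hence
$1/\lambda_k>0.747+6t$ and $\lambda_k<1.34$. Equation (\ref{Xgut}) then
shows that $\lambda_t$ decreases toward $M_*$, and so
$P<2.68+0.9-3.84<0$. The condition $P\le0$ thus maintains itself, and the
couplings are perturbative up to $M_*$.

Since $h\ge0$ and $P\le0$, Eq.~(\ref{Lambda}) gives $\Lambda\le3t$. It
follows that $l_k\le3t/(0.747+6t)<0.164$. Also $3l_t<0.164$, so $h<0.5$.
Using $P\ge-4.8$ in Eq.~(\ref{Lambda}), we get
\begin{equation}
0.131<2.5\,\frac{1-e^{-4.8t_G}}{4.8}\le\Lambda(t_G)\le3t_G<0.182 .
\label{Lbound}
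\end{equation}
In particular, $l_1(t_1)=d_1>0$.

Below $M_{\rm GUT}$, let $b(t)=l_2(t)-d_2$ and $d_t=l_t(t_G)$. The soft
masses squared of $L_2$, $N_2$, $Q_3$, $\bar{U}_3$ and $H_u$ decrease at
the rates $\dot{l}_2$, $2\dot{l}_2$, $\dot{l}_t$, $2\dot{l}_t$ and
$\dot{l}_2+3\dot{l}_t$, respectively. Therefore
\begin{equation}
X_2=3-d_1-7d_2-4b-3l_t,\qquad X_t=3-3d_t-6l_t-d_1-l_2 .
\label{Xlow}
\end{equation}
While $b\ge0$, we have $X_t\le3-6l_t$, so $l_t$ cannot exceed
$\frac{1}{2}$. Then $X_2>0.188-4b$, which is positive for $b\le0.04$. Thus
$b$ becomes positive at once, and
\begin{equation}
b(t')\ge\min\{b(t),\,0.04\}\qquad(t_G\le t\le t'\le t_2).
\label{barrier}
\end{equation}
This verifies condition (\ref{hyp}). Hence the solution exists, and on it
$D=b(t_2)$.

Finally, suppose that $D\le0.03$ on the solution, and put
$z=\lambda_2(t_G)$. Equations (\ref{D}) and (\ref{Lbound}) give
$0.57\le z\le0.9$. Equation (\ref{xi}) gives
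$M_1/M_2\ge r\lambda_1(t_G)/z\ge8/z$, that is,
\begin{equation}
t_2-t_G\ge\tau\equiv\frac{\log(8/z)}{8\pi^2},\qquad
\tau<0.0335,\qquad z\tau<0.025 .
\end{equation}
The interval $t_G\le t\le t_G+\tau$ lies above $10^{15}$~GeV. On it,
$\dot{\lambda}_2\ge-4\lambda_2^2$ by Eq.~(\ref{inputs}), so the integral of
$\lambda_2$ is at least $\frac{1}{4}\log(1+4z\tau)\ge0.95z\tau$. We also
have $b\le0.03$ by Eq.~(\ref{barrier}), $d_2\le0.182z$, and
$3l_t\le2.7(t_G+\tau)<0.255$. Then Eq.~(\ref{Xlow}) gives
$X_2\ge2.46-1.28z$, and
\begin{equation}
b(t_G+\tau)\ge\frac{0.95}{8\pi^2}\,z\log\frac{8}{z}\,(2.46-1.28z).
\end{equation}
The right-hand side is a product of two positive concave functions. It is
therefore log-concave, and takes its minimum at an endpoint. The endpoint
values are $0.0313$ and $0.0309$, which contradicts $b\le0.03$. This
completes the proof.

Since $m_{\tilde{q}}<m_0$ and $\sin2\theta\simeq0.7$, Eq.~(\ref{twogen})
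now gives
\begin{equation}
|\Delta^{(R)}_{12}|>10^{-2},\qquad
[m^2_{\tilde{l}_L}]_{ij}=0~~(i\neq j),\qquad
\Delta^{(R)}_{13}=\Delta^{(R)}_{23}=0 .
\label{blind}
\end{equation}
This mixing is ten to a hundred times larger than that of
Ref.~\cite{Moroi}, although the slepton mixing is absent. It is an explicit
realization of the cancellation set aside in Ref.~\cite{Ciuchini}, with
strictly universal soft masses at $M_*$.

With these results, we estimate the SUSY contribution to $\epsilon_K$. We
keep the gluino box diagrams in the mass-insertion approximation:
\begin{eqnarray}
{\cal H}_{\rm eff}&=&C_{RR}(\bar{d}^a\gamma_\mu P_Rs^a)(\bar{d}^b\gamma^\mu P_Rs^b)
+C^{(1)}_{LR}(\bar{d}^aP_Ls^a)(\bar{d}^bP_Rs^b)
\nonumber\\&&
+\,C^{(2)}_{LR}(\bar{d}^aP_Ls^b)(\bar{d}^bP_Rs^a).
\end{eqnarray}
With $x=m_{\tilde{G}}^2/m_{\tilde{q}}^2$, the coefficients are
\cite{GGMS}\footnote{We follow the normalization of Ref.~\cite{GGMS}. The
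formulas printed in Ref.~\cite{Moroi} differ in the power of $\alpha_s$ and
in the denominator of $\tilde{f}_6$.}
\begin{eqnarray}
C_{RR}&=&-\frac{\alpha_s^2}{36m_{\tilde{q}}^2}
\big(\Delta^{(R)}_{12}\big)^2(4xf_6+11\tilde{f}_6),\\
C^{(1)}_{LR}&=&-\frac{\alpha_s^2}{3m_{\tilde{q}}^2}
\Delta^{(L)}_{12}\Delta^{(R)}_{12}(7xf_6-\tilde{f}_6),\\
C^{(2)}_{LR}&=&-\frac{\alpha_s^2}{9m_{\tilde{q}}^2}
\Delta^{(L)}_{12}\Delta^{(R)}_{12}(xf_6+5\tilde{f}_6),
\end{eqnarray}
where
\begin{eqnarray}
f_6&=&\frac{6(1+3x)\log x+x^3-9x^2-9x+17}{6(x-1)^5},\\
\tilde{f}_6&=&\frac{6x(1+x)\log x-x^3-9x^2+9x+1}{3(x-1)^5}.
\end{eqnarray}
The left-handed mixing comes from the top Yukawa coupling, and has the
usual size $|\Delta^{(L)}_{12}|\simeq|V_{td}V_{ts}|(l_t+2d_t)\simeq10^{-4}$
\cite{Moroi,BNP}. We take $x=0.1$, for which $f_6=0.550$ and
$\tilde{f}_6=-0.163$. The gluino mass then raises $m_{\tilde{q}}^2$ by
about 7\%.

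With the leading QCD running \cite{BMZ}, the mixing amplitude is
\begin{equation}
M_{12}=\eta C_{RR}q_1
+\Big[\eta^{-4}C^{(1)}_{LR}+\frac{\eta^{-4}-\eta^{1/2}}{3}C^{(2)}_{LR}\Big]q_4
+\eta^{1/2}C^{(2)}_{LR}q_5 .
\end{equation}
For $\alpha_s=0.30$, $0.225$, $0.108$ and $0.072$ at 2~GeV, $m_b$, $m_t$
and 10~TeV, we have $\eta=0.686$. The matrix elements are
\begin{equation}
(q_1,q_4,q_5)=m_Kf_K^2\Big(\frac{B_1}{3},\frac{RB_4}{4},\frac{RB_5}{12}\Big)
=(0.00225,\,0.0770,\,0.0186)~{\rm GeV}^3 .
\end{equation}
Here $f_K=156$~MeV and $R=m_K^2/(m_s+m_d)^2=25.8$, and we use the lattice
values $(B_1,B_4,B_5)=(0.557,0.984,0.714)$ compiled in Ref.~\cite{EKK}.
With $\Delta m_K=3.484\times10^{-15}$~GeV,
\begin{gather}
|\epsilon_K^{\rm(SUSY)}|=\frac{|{\rm Im}\,M_{12}|}{\sqrt{2}\Delta m_K}
=|c_{LR}\sin(\varphi+\chi)+c_{RR}\sin2\varphi|,\\
c_{LR}\simeq0.057\,\zeta^{6/7}\,\frac{|\Delta^{(L)}_{12}|}{10^{-4}}\,
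|\Delta^{(R)}_{12}|\Big(\frac{10~{\rm TeV}}{m_{\tilde{q}}}\Big)^2,\\
c_{RR}\simeq0.71\,\zeta^{16/7}\,|\Delta^{(R)}_{12}|^2
\Big(\frac{10~{\rm TeV}}{m_{\tilde{q}}}\Big)^2,
\end{gather}
where $\zeta=\alpha_s(m_{\tilde{q}})/0.072$, $\varphi$ is the free phase of
$\Delta^{(R)}_{12}$, and $\chi$ is a constant. The maximum over $\varphi$
is at most $c_{LR}+c_{RR}$. Comparing $\varphi$ with $\varphi+\pi$ shows
that it is at least $c_{LR}$. Taking odd multiples of $\pi/4$ shows that it
is also at least $c_{RR}+c_{LR}/\sqrt{2}$. Notice that the $RR$ operator,
which was subleading in Ref.~\cite{Moroi}, dominates for
$|\Delta^{(R)}_{12}|\gtrsim0.1$.

For the three cases discussed above, we find
\begin{center}
\begin{tabular}{lccc}
\hline
& $|\Delta^{(R)}_{12}|$ & $m_{\tilde{q}}$ &
$\max_\varphi|\epsilon_K^{\rm(SUSY)}|$\\
\hline
No slepton mixing, Eq.~(\ref{blind}) & $0.01$ & 10~TeV & $\gtrsim0.57\times10^{-3}$\\
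$y(M_*)=2$, Eq.~(\ref{large}) & $0.13$ & 25~TeV & $\gtrsim2.4\times10^{-3}$\\
Upper bound, Eq.~(\ref{ceiling}) & $3/11$ & 50~TeV & $\lesssim2.2\times10^{-3}$\\
\hline
\end{tabular}
\end{center}
In the second line, the mixing has been reduced to allow for the gluino
contribution to $m_{\tilde{q}}^2$. We expect errors of a few tens of
percent in the last column, from the matrix elements, the value of
$\Delta^{(L)}_{12}$ and the mass-insertion approximation.

The measured value is $2.23\times10^{-3}$, and the standard model predicts
$2.16(18)\times10^{-3}$ \cite{BGS}. Even the first line therefore fills the
room left for new physics. In these models, $\epsilon_K$ already constrains
the GUT phase for squarks far beyond the reach of the LHC. The contribution
to $\Delta m_K$ is a fraction $2\sqrt{2}(c_{LR}+c_{RR})$ or less of the
measured value, which is about 1\% at most in these examples.

We should also check the other processes. For a common superparticle mass
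$\tilde{m}$, a slepton mixing $\Delta$ gives \cite{BNP}
\begin{equation}
Br(\mu\rightarrow e\gamma)\simeq\frac{48\pi^3\alpha}{G_F^2}
\Big(\frac{\alpha_2\tan\beta\,|\Delta|}{60\pi\tilde{m}^2}\Big)^2
\simeq2\times10^{-13}\tan^2\beta\,|\Delta|^2
\Big(\frac{10~{\rm TeV}}{\tilde{m}}\Big)^4,
\end{equation}
which we use as an order-of-magnitude guide with $\tan\beta=5$. In the
second line of the table, $|\Delta|\sim0.2$ gives
$Br(\mu\rightarrow e\gamma)\sim10^{-14}$, below the MEG~II limit of
$1.5\times10^{-13}$ \cite{MEG}. In the first line, the neutrino-induced
amplitude vanishes. What remains is the right-handed slepton mixing due to
$y_t$ \cite{BHS}, which is present without right-handed neutrinos. It is at
most $3d_t|V_{td}V_{ts}|<6\times10^{-5}$, and corresponds to a branching
ratio of order $10^{-20}$.

In both constructions, the sizable neutrino couplings have no
third-generation component. They therefore induce no $\tau$ flavor
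violation and no $\tilde{d}_R$ contribution to $\Delta B=2$ processes. The
EDM contributions enhanced by $m_\tau$ or $m_b$, which dominate in
Refs.~\cite{BNP,EKK,HirMor}, need 1-3 or 2-3 elements of
$m^2_{\tilde{l}_L}$ or $m^2_{\tilde{d}_R}$, and they vanish as well. We
have not addressed proton decay, the Higgs mass or cosmology, which depend
on other parameters of the model.

In summary, we have removed the assumption of a universal Majorana mass
from the analysis of $\epsilon_K$ in SUSY SU(5). For $a_0=0$, light
gauginos and right-handed neutrinos below the GUT scale, the 1-2 mixing of
$\tilde{d}_R$ is at most $3/11$, and perturbative models which fit the
neutrino data reach half of this bound. The squark mass at which the effect
can match the measured $\epsilon_K$ thus moves from about 1~TeV to 25~TeV,
with a ceiling near 50~TeV for $x=0.1$. Moreover, one condition on the
Majorana masses removes all the neutrino-induced slepton mixing, while
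leaving a squark mixing above $10^{-2}$. Null results in searches for
lepton flavor violation and EDMs therefore cannot, by themselves, exclude a
visible effect of the right-handed neutrinos on $\epsilon_K$.

\end{document}
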